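\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BI}{\mathbf{i}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Bt}{\mathbf{t}}
\newcommand{\wtimes}{\mathbin{\bar{\otimes}}}

\begin{document}
\title{Asymptotic representations and an exchange isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the separation of variables identity of Felder and Zhang for asymptotic representations of the elliptic quantum group of $\mathfrak{sl}_2$. Once one tensor factor is replaced by a Verma module, the two sides become isomorphic for all values of the parameters. The isomorphism is an explicit unitriangular matrix, and it is checked by summing the four residues of one elliptic function. The functional relations of the Baxter $Q$-operator follow.
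\end{abstract}
\maketitle

\section{Introduction}

Baxter's solution of the eight-vertex model \cite{Ba} rests on a family of operators $Q(z)$ tied to the transfer matrices by a difference equation, the TQ-relation. Since the work of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} and of Frenkel and Hernandez \cite{FH}, one views $Q(z)$ as a trace over an infinite-dimensional module, and the TQ-relation as the image of an identity in a Grothendieck ring.

Felder and Zhang \cite{FZ} carried this out for the elliptic quantum group of $\mathfrak{sl}_2$. They take traces over asymptotic representations $\CW^{\ell,u}$, of spin $\ell$ and spectral parameter $u$. Their main theorem \cite[Theorem 3.11]{FZ} separates the two variables:
\begin{equation}\label{e:main}
[\CW^{\ell,0}\wtimes\CW^{0,u}]=[\CW^{\ell-u,u}\wtimes\CW^{u,0}]\quad\text{in }K_0(\BGG),\quad\text{for all }\ell,u\in\BC.
\end{equation}
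It leads to their theorem on the $Q$-operator \cite[Theorem 5.6]{FZ}. They obtain \eqref{e:main} from a theory of $q$-characters. This requires a notion of eigenvalue for difference operators, the Gauss decomposition of $\CW^{\ell,u}$, and proofs that $q$-characters are multiplicative and injective. Injectivity in turn depends on the highest weight theory of simple modules. The extension to $\mathfrak{sl}_N$ in \cite{Zh} is also based on $q$-characters, and we know of no other proof of \eqref{e:main}.

For generic parameters, exchanges of this kind are realized by isomorphisms. Felder and Varchenko \cite[\S 4]{FV} observed that irreducible products of evaluation modules are determined by their highest weights. Derkachov, Karakhanyan and Kirschner \cite{DKK} constructed operators that permute the parameters of two Lax matrices, for $\mathfrak{sl}_2$, its $q$-deformation and the Sklyanin algebra. Such operators are used to factorize transfer matrices in \cite{DM,CDKK}. Closest to the present paper is the triangular isomorphism of Korotkikh \cite[Theorem 3.1]{Ko} for generic modules over quantum affine algebras. The parameters in \eqref{e:main} are never generic, because $\CW^{0,u}$ is reducible. In fact the two products are usually not isomorphic (Remark \ref{r:noniso}).

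Our aim is to prove \eqref{e:main} directly from the matrices that define the modules. The new point is to replace the second tensor factor, which is of dual Verma type, by the corresponding Verma module. This visibly leaves its class unchanged. On the mixed product the exchange operator is \emph{unitriangular and has no poles in the parameters}, so it is always an isomorphism. Its four intertwining relations are one and the same application of the residue theorem. We use no $q$-characters, no highest weight theory, and not even the defining relations of the quantum group. From \cite{FZ} we take only definitions.

Section \ref{s:mod} introduces the modules. Section \ref{s:sov} constructs the isomorphism and proves \eqref{e:main}. In Section \ref{s:TQ} we deduce the theorem on the $Q$-operator and the TQ-relations. Section \ref{s:disc} and the Appendix, which treats the Yangian, are not needed for these proofs.

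\section{Difference operators and asymptotic representations}\label{s:mod}

Fix $\tau$ with $\mathrm{Im}\,\tau>0$. Let $\theta$ be the odd Jacobi theta function. Its zeros are simple and form the lattice $\BZ+\BZ\tau$, and
\[
\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-e^{-\BI\pi\tau-2\BI\pi z}\theta(z).
\]
As in \cite{FZ}, fix $\hbar$ such that $k\hbar\notin\BZ+\BZ\tau$ for all integers $k\geq1$. For $z\in\BC$ put
\[
[z]:=\theta(\hbar z),\qquad [z]_k:=[z][z-1]\cdots[z-k+1],\qquad [z]_0:=1.
\]
Thus $[k]\neq0$ for $k\geq1$. A product $\prod_r[t-t_r]/[t-s_r]$ with $\sum t_r=\sum s_r$ is an elliptic function of $t$, with periods $1/\hbar$ and $\tau/\hbar$. The spectral variable $z$ and the dynamical variable $x$ below are those of \cite{FZ} divided by $\hbar$.

\subsection{Modules.}
Write $\BM$ for the field of meromorphic functions of $x$, and identify the signs $\pm$ with $\pm1$. By a \emph{module} we mean a graded $\BM$-vector space $X=\bigoplus_{\mu\in\BC}X[\mu]$ with four $\BC$-linear operators $L_{ab}=L_{ab}(z)$, $a,b\in\{\pm\}$, such that
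\[
L_{ab}X[\mu]\subseteq X[\mu+b-a],\qquad L_{ab}(g(x)v)=g(x+b)L_{ab}v\quad(g\in\BM).
\]
We require the matrix entries to be meromorphic in $(z,x)$, the weight spaces to be finite-dimensional, and the weights to lie in finitely many sets $\mu-2\BZ_{\geq0}$. Morphisms are graded $\BM$-linear maps commuting with the $L_{ab}$. The tensor product $X\wtimes Y$ has as a basis the products of the vectors of weight bases of $X$ and $Y$. Weights add, and for $v\in X$, $w\in Y[\nu]$ one has
\begin{equation}\label{e:tensor}
\begin{gathered}
g(x)v\wtimes h(x)w=g(x+\nu)h(x)\,(v\wtimes w),\\
L_{ab}(v\wtimes w)=\sum_{c=\pm}L_{ac}v\wtimes L_{cb}w.
\end{gathered}
\end{equation}

\begin{defi}
We write $X\sim Y$ if $X$ and $Y$ have finite filtrations by submodules whose successive quotients are isomorphic up to order.
\end{defi}

This relation is transitive by Schreier's refinement theorem. It is preserved by tensoring with a module, since $\wtimes$ is exact.

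Representations of the elliptic quantum group are the modules that satisfy the dynamical RLL relation, and the category $\BGG$ of \cite{FZ} is a full subcategory of them. The class $[X]\in K_0(\BGG)$ is the formal sum of the simple subquotients of $X$, counted with multiplicity. Multiplicities add along a filtration. Hence $X\sim Y$ implies $[X]=[Y]$ for $X,Y\in\BGG$, and this is all we need to know about $\BGG$.

\subsection{Asymptotic representations and Verma modules.}
Let $\alpha,\beta\in\BC$ and $\ell=\alpha-\beta$. On $\bigoplus_{j\geq0}\BM w_j$, with $w_j$ of weight $\ell-2j$, set $L_{-+}w_0=0$ and
\begin{equation}\label{e:action}
\begin{aligned}
L_{++}w_j&=\frac{[z+\alpha-j][x+\ell-j+1][x-j]}{[x][x+\ell-2j+1]}\,w_j,\\
L_{+-}w_j&=\lambda_j\,\frac{[z+\alpha+x-j-1]}{[x+\ell-2j-1]}\,w_{j+1},\\
L_{-+}w_{j+1}&=-\kappa_j\,\frac{[z+\beta-x+j]}{[x]}\,w_j,\\
L_{--}w_j&=[z+\beta+j]\,w_j.
\end{aligned}
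\end{equation}

\begin{defi}
The module $W(\alpha,\beta)$ is given by $\lambda_j=[\ell-j]$, $\kappa_j=[j+1]$. The module $M(\alpha,\beta)$ is given by $\lambda_j=[j+1]$, $\kappa_j=[\ell-j]$.
\end{defi}

The asymptotic representation of \cite[\S 2.4]{FZ} is $\CW^{\ell,u}=W(\ell+u+1,u+1)$. Up to gauge and normalization, $M(\alpha,\beta)$ is an evaluation Verma module of \cite[\S 4]{FV}.

\begin{lem}\label{l:MW}
$M(\alpha,\beta)\sim W(\alpha,\beta)$ for all $\alpha,\beta\in\BC$.
\end{lem}
\begin{proof}
For constants $c_j$, the map $M\to W$, $w_j\mapsto c_jw_j$, is a morphism when $[j+1]c_{j+1}=[\ell-j]c_j$ for all $j$. If no $[\ell-j]$ vanishes, $c_0=1$ gives an isomorphism. Otherwise $[\ell-l]=0$ for exactly one $l\geq0$. The $w_j$ with $j\leq l$ then span a submodule of $W$ and a quotient of $M$, and those with $j>l$ span a quotient of $W$ and a submodule of $M$. Solving the recursion for $j\neq l$ with $c_0=c_{l+1}=1$ identifies the corresponding pieces.
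\end{proof}

\section{Separation of variables}\label{s:sov}

We use the rescaled bases
\[
f_j:=[x-1]_j\,w_j\in W(\alpha,\beta),\qquad g_j:=\frac{w_j}{[x+\ell-j]_j}\in M(\alpha,\beta).
\]
Put $y=x+\ell-2j$, and suppose that $j$ and $j'=j+\frac{b-a}2$ are non-negative. Since $L_{ab}$ shifts $x$ by $b$, Equation \eqref{e:action} becomes $L_{ab}f_{j'}=A_j(x,y)_{ab}\,f_j$ and $L_{ab}\,g_{j'}=B_j(x,y)_{ab}\,g_j$, where
\begin{align*}
A_j(x,y)&=\begin{pmatrix}
\dfrac{[z+\alpha-j][y+j+1]}{[y+1]}&\dfrac{[z+\alpha+x-j][\ell-j+1]}{[y+1][x-1]}\\[3mm]
-[z+\beta-x+j][j+1]&\dfrac{[z+\beta+j][x-j-1]}{[x-1]}
\end{pmatrix},\\[1mm]
B_j(x,y)&=\begin{pmatrix}
\dfrac{[z+\alpha-j][x-j]}{[x]}&[z+\alpha+x-j][j]\\[3mm]
-\dfrac{[z+\beta-x+j][\ell-j]}{[x][y]}&\dfrac{[z+\beta+j][y+j]}{[y]}
\end{pmatrix}.
\end{align*}
Rows and columns are ordered $+,-$.

Now let $X=W(\alpha_1,\beta_1)\wtimes M(\alpha_2,\beta_2)$, with $\ell_1=\alpha_1-\beta_1$ and $\ell_2=\alpha_2-\beta_2$. Fix signs $a,b$ and an integer $n\geq0$. The vectors $e_m:=f_{n-m}\wtimes g_m$, $0\leq m\leq n$, form a basis of a weight space of $X$. Set $e_m=0$ for other $m$. With $\xi=x+\ell_1+\ell_2-2n$, define
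\begin{align*}
F_+(s)&=\frac{[z+\alpha_1-s][\xi+s+1]}{[\xi+1]},&F_-(s)&=-[z+\alpha_1-\xi-s][s+1],\\
G_+(t)&=\frac{[z+\alpha_2-t][x-t]}{[x]},&G_-(t)&=[z+\alpha_2+x-t][t],
\end{align*}
and put $H(t):=F_a(n-t)G_b(t)$. Three properties can be read off.
\begin{itemize}
\item[(H1)] $H$ is unchanged when $\beta_1$ and $\beta_2$ are exchanged.
\item[(H2)] Up to a factor independent of $t$, we have $H(t)=\prod_{r=1}^4[t-t_r]$, where $\sum t_r=2x+2\alpha_2-\beta_1-\beta_2+1$ for all four choices of $(a,b)$.
\item[(H3)] $H(n+1)=0$ if $a=-$, and $H(0)=0$ if $b=-$.
\end{itemize}

\begin{lem}\label{l:two}
Let $i,j\geq0$ with $i+j=n+\frac{b-a}2$. Put $m=j+\frac{1-b}2$ and $\eta=x+\ell_2-2m+1$. Then
\[
L_{ab}(f_i\wtimes g_j)=H(m)\,e_m+\frac{H(m+\eta)}{[\eta][\eta+1]}\,e_{m-1}.
\]
\end{lem}
\begin{proof}
By \eqref{e:tensor}, the summand of index $c$ is $A_{ac}B_{cb}\,e_r$. Here $r=j+\frac{c-b}2$, $y=x+\ell_2-2r$, and $A=A_{n-r}(y,\xi)$ and $B=B_r(x,y)$ are the matrices of the first and second factor. Using $\xi=y+\ell_1-2(n-r)$ we find
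\[
A_{a+}=F_a(n-r),\quad A_{a-}=\frac{F_a(n-r-y)}{[y-1]},\quad
B_{+b}=G_b(r),\quad B_{-b}=\frac{G_b(r+y)}{[y]}.
\]
For $c=+$ we have $r=m$. For $c=-$ we have $r=m-1$ and $y=\eta+1$.
\end{proof}

\begin{prop}\label{p:iso}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2\in\BC$ be arbitrary. Put $d=\beta_1-\beta_2$ and
\[
\phi_k(y):=\frac{[d]_k}{[k]_k\,[y+k]_k\,[y-d+2k-1]_k}.
\]
Then $\Phi(f_i\wtimes g_j):=\sum_{k=0}^j\phi_k(x+\ell_2-2j)\,(f_{i+k}\wtimes g_{j-k})$ defines an isomorphism
\[
\Phi:\ W(\alpha_1,\beta_1)\wtimes M(\alpha_2,\beta_2)\longrightarrow W(\alpha_1,\beta_2)\wtimes M(\alpha_2,\beta_1).
\]
\end{prop}
\begin{proof}
The denominators are non-zero in $\BM$, and $\phi_0=1$. So $\Phi$ is well defined and unitriangular on each weight space, hence bijective.

It remains to compare $\Phi L_{ab}v$ with $L_{ab}\Phi v$ for $v=f_i\wtimes g_j$ as in Lemma \ref{l:two}. In $L_{ab}\Phi v$, the shift of $x$ turns the $k$-th coefficient of $\Phi v$ into $\phi_k(\eta)$. By (H1), the lemma applies to the vector $f_{i+k}\wtimes g_{j-k}$ of the target with the same $H$, and with $(m,\eta)$ replaced by $(m-k,\eta-d+2k)$. The terms in $e_m$ therefore agree. For $1\leq k\leq m$ put $\rho=\eta-d+k-1$. The terms in $e_{m-k}$ agree if
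\begin{multline}\label{e:four}
\phi_k(\eta-1)H(m)+\frac{\phi_{k-1}(\eta+1)}{[\eta][\eta+1]}H(m+\eta)\\
=\phi_k(\eta)H(m-k)+\frac{\phi_{k-1}(\eta)}{[\rho+k-1][\rho+k]}H(m+\rho).
\end{multline}
This includes the boundary cases. The first term on the left should be absent when $m=n+1$, which forces $a=-$. The first term on the right should be absent when $k>j$, which forces $b=-$ and $k=m$. In both cases the term vanishes by (H3).

By continuity we may take $x$ and $d$ generic in \eqref{e:four}. Consider the function
\[
t\longmapsto\frac{H(m+t)}{[t][t-\eta][t+k][t-\rho]}.
\]
By (H2) the zeros of the numerator add up to $2\eta-d-1$, as do those of the denominator. The function is thus elliptic, and its residues sum to zero:
\begin{equation}\label{e:res}
\frac{H(m)}{[k][\eta][\rho]}+\frac{H(m+\eta)}{[\eta][\eta+k][\eta-\rho]}
=\frac{H(m-k)}{[k][\eta+k][\rho+k]}+\frac{H(m+\rho)}{[\rho][\rho+k][\eta-\rho]}.
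\end{equation}
Let $C=[d]_k\big/\big([k-1]_{k-1}[\eta+k-1]_{k-1}[\rho+k-1]_{k-1}\big)$. As $\eta-\rho=d-k+1$, the definition of $\phi$ gives
\begin{align*}
\phi_k(\eta-1)&=\frac{C}{[k][\eta][\rho]},&
\phi_{k-1}(\eta+1)&=\frac{C\,[\eta+1]}{[\eta+k][\eta-\rho]},\\
\phi_k(\eta)&=\frac{C}{[k][\eta+k][\rho+k]},&
\phi_{k-1}(\eta)&=\frac{C\,[\rho+k-1]}{[\rho][\eta-\rho]}.
\end{align*}
Hence \eqref{e:four} is $C$ times \eqref{e:res}.
\end{proof}

The main theorem follows.

\begin{theorem}\label{t:main}
For all $\alpha_1,\alpha_2,\beta_1,\beta_2\in\BC$,
\[
W(\alpha_1,\beta_1)\wtimes W(\alpha_2,\beta_2)\sim W(\alpha_1,\beta_2)\wtimes W(\alpha_2,\beta_1).
\]
In particular, Equation \eqref{e:main} holds for all $\ell,u\in\BC$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:MW} we may replace the second factor on each side by $M$. The two sides are then isomorphic by Proposition \ref{p:iso}. For \eqref{e:main} take $\alpha_1=\ell+1$, $\beta_1=1$ and $\alpha_2=\beta_2=u+1$.
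\end{proof}

\begin{rem}\label{r:noniso}
If $[u]\neq0$, the two products in \eqref{e:main} are not isomorphic. Indeed, apply $L_{-+}(z)$ to $w_0\wtimes w_1$ and $w_1\wtimes w_0$, and discard factors independent of $z$. On the right side both vectors give $[z+u+1][z+1-x]$, so a non-zero vector of weight $\ell-2$ is killed by every $L_{-+}(z)$. On the left side they give $[z+1][z+u+1-x]$ and $[z+u+1][z+1-x]$, which are linearly independent over $\BM$.
\end{rem}

\section{Transfer matrices and Baxter relations}\label{s:TQ}

We recall the definitions of \cite[\S 5]{FZ}. Fix $N\geq1$ and $\zeta_1,\dots,\zeta_{2N}\in\BC$ with $[\zeta_l]\neq0$. The inhomogeneities of \cite{FZ} are the $\hbar\zeta_l$. For strings $\underline a,\underline b\in\{\pm\}^{2N}$ put
\[
L_{\underline a\,\underline b}(z):=L_{a_1b_1}(z+\zeta_1-1)\cdots L_{a_{2N}b_{2N}}(z+\zeta_{2N}-1).
\]
If both strings have sum zero, this operator is $\BM$-linear and preserves weights. The \emph{transfer matrix} of a module $X$ is the formal series
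\[
t_X(z):=\sum_\mu p^\mu T_\mu\Big(\mathrm{Tr}_{X[\mu]}L_{\underline a\,\underline b}(z)\Big)_{\underline a,\underline b},
\]
whose matrix coefficients are indexed by the strings of sum zero. The symbols $p^\mu$ are central, $p^\mu p^\nu=p^{\mu+\nu}$, and $T_\mu$ is the shift operator with $T_\mu\, g(x)=g(x-\mu)T_\mu$. The \emph{Baxter operator} and its normalization are
\[
Q(z):=t_{\CW^{z,0}}(0),\qquad \widetilde Q(z):=p^{-z}T_{-z}Q(z).
\]
For $n\in\BZ_{\geq0}$ let $V^n$ be the submodule of $\CW^{n,0}$ spanned by $w_0,\dots,w_n$. By \eqref{e:action}, $t_{V^0}(z)$ is the scalar $\varphi(z):=\prod_l[z+\zeta_l]$.

\begin{lem}\label{l:t}
We have $t_{X\wtimes Y}(z)=t_X(z)t_Y(z)$. If $X\sim Y$, then $t_X(z)=t_Y(z)$.
\end{lem}
\begin{proof}
On $X\wtimes Y$ we have $L_{\underline a\,\underline b}=\sum_{\underline c}L_{\underline a\,\underline c}\wtimes L_{\underline c\,\underline b}$. A string $\underline c$ of non-zero sum changes the weight in $Y$ and contributes no trace. If $D(x)$ and $E(x)$ are the matrices of traces on $X[\mu]$ and $Y[\nu]$, then by \eqref{e:tensor} the summand $X[\mu]\wtimes Y[\nu]$ contributes $D(x+\nu)E(x)$. Now $T_{\mu+\nu}D(x+\nu)E(x)=T_\mu D(x)\,T_\nu E(x)$. The second claim is the additivity of traces.
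\end{proof}

Put $\Bt(r,s):=t_{W(r+1,s+1)}(0)$. Then $t_{\CW^{\ell,u}}(z)=\Bt(z+u+\ell,z+u)$ and $Q(z)=\Bt(z,0)$. The leading coefficient of $\Bt(r,s)$ comes from $w_0$. Its $(\underline a,\underline b)$ entry is zero if $(a_l,b_l)=(-,+)$ at the last place where the strings differ. It is therefore a triangular matrix, with diagonal entries $\prod_{a_l=+}[r+\zeta_l]\prod_{a_l=-}[s+\zeta_l]$. So $\Bt(r,s)$ is invertible whenever $\varphi(r)\varphi(s)\neq0$. In particular $Q(0)$ is invertible, and the fractions below make sense for generic $z$.

Parts (i) and (ii) of the next result give \cite[Theorem 5.6]{FZ}, and (iii) gives the TQ-relations stated after it.

\begin{theorem}\label{t:Baxter}
The series $\Bt(r,s)$, $r,s\in\BC$, commute with each other. Moreover:
\begin{itemize}
\item[(i)] $\dfrac{t_{\CW^{\ell,0}}(z)}{t_{\CW^{0,0}}(z)}=\dfrac{Q(z+\ell)}{Q(z)}$ for all $\ell\in\BC$.
\item[(ii)] If all $\zeta_l$ equal $\zeta$, then $\widetilde Q(z+1/\hbar)=(-1)^N\widetilde Q(z)$ and
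\[
\widetilde Q(z+\tau/\hbar)=(-1)^Ne^{-N\BI\pi(\tau+2\hbar z+2\hbar\zeta)}\widetilde Q(z).
\]
\item[(iii)] $\displaystyle t_{V^n}(z)=\sum_{j=0}^n\frac{Q(z+n)Q(z-1)}{Q(z+j)Q(z+j-1)}\,\varphi(z+j)$ for all $n\in\BZ_{\geq0}$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{t:main} and Lemma \ref{l:t} give
\[
\Bt(r,s)\,\Bt(r',s')=\Bt(r,s')\,\Bt(r',s).
\]
Let $P(s):=\Bt(0,s)Q(0)^{-1}$. Taking $r'=s'=0$ yields the factorization
\begin{equation}\label{e:fact}
\Bt(r,s)=Q(r)P(s).
\end{equation}
Taking $r=s=0$ then shows that every $P(s')$ commutes with every $Q(r')$. Taking $r=r'=0$ shows that the $P(s)$ commute with each other.

By \eqref{e:action}, the map $w_{n+1+j}\mapsto(-1)^jw_j$ identifies $\CW^{n,0}/V^n$ with $M(0,n+2)$. Hence, by Lemma \ref{l:MW} and \eqref{e:fact},
\begin{equation}\label{e:wr}
t_{V^n}(z)=Q(z+n)P(z)-Q(z-1)P(z+n+1).
\end{equation}
Let $z$ be generic. Divide the case $n=0$ by $P(z)P(z+1)$ and sum over $z,z-1,\dots$. The remainder $Q(z-j)/P(z-j+1)$ begins with $p^{2z-2j+1}$, so as formal series
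\[
\frac{Q(z)}{P(z+1)}=\sum_{j\geq0}\frac{\varphi(z-j)}{P(z-j)P(z-j+1)}.
\]
Thus $Q(z)$ commutes with every $Q(r)$, for generic $z$ and by continuity for all $z$. The commutativity of the $\Bt(r,s)$ and part (i) now follow from \eqref{e:fact}.

Next write \eqref{e:wr} as
\[
\frac{t_{V^n}(z)}{Q(z+n)Q(z-1)}=\frac{P(z)}{Q(z-1)}-\frac{P(z+n+1)}{Q(z+n)}.
\]
The right side is the telescoping sum of the same expression for $n=0$ at the points $z,z+1,\dots,z+n$. This proves (iii).

For (ii) we inspect the entries, as is done in \cite{FZ}. On $\CW^{z,0}$ the matrices of $L_{-\pm}(\zeta-1)$ do not involve $z$. Those of $L_{++}(\zeta-1)$ and $L_{+-}(\zeta-1)$ involve it through
\[
\frac{[z+\zeta-j][z+x-j+1]}{[z+x-2j+1]}\quad\text{and}\quad\frac{[z+\zeta+x-j-1][z-j]}{[z+x-2j-1]}.
\]
For every $x$ and $j$, each of these is $[z+\zeta]$ times an elliptic function of $z$. A string of sum zero has $N$ plus signs, so the coefficients of $\widetilde Q(z)/[z+\zeta]^N$ are elliptic in $z$.
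\end{proof}

\section{Further discussions}\label{s:disc}

Several of our formulas have antecedents in models of vertex type. Up to gauge, the operator in Lemma \ref{l:two} has the shape of Sklyanin's difference operators, in the form with four theta factors used by Rains and Rosengren \cite{Ro}. The $\phi_k$ are, again up to gauge, the coefficients of Zabrodin's intertwiner \cite{Za} between the spins $\ell$ and $-\ell-1$ of the Sklyanin algebra. The passage from a factorization \eqref{e:fact} to TQ-relations through a Wronskian \eqref{e:wr} follows \cite{BLZ,DM}.

Theorem \ref{t:main} says more than \eqref{e:main}, because its filtrations are finite and so no completion of the Grothendieck group is needed. Our method does not address the results of \cite{FZ} on arbitrary objects of $\BGG$, such as the classification of simple objects.

Besides the RLL relation, the definition of $\BGG$ asks that $K_-=L_{--}$ and $K_+=L_{++}-L_{+-}L_{--}^{-1}L_{-+}$ be triangular in a common weight basis, with non-zero diagonal entries independent of $x$. We never used this condition. Since the notation in \eqref{e:main} presupposes it, here is a direct check. On $W(\alpha,\beta)$,
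\[
K_-w_j=[z+\beta+j]\,w_j,\qquad K_+w_j=\frac{[z+\alpha][z+\beta-1]}{[z+\beta+j-1]}\,w_j.
\]
With $v=z+\beta-1$ and $m=\ell-j+1$, the second formula is Weierstrass's identity
\[
[v+m][v+j][x+m][x-j]+[v-x+j][v+x+m][j][m]=[v][v+m+j][x][x+m-j].
\]
On a product of two such modules, subtract from the first row of $(L_{ab})$ the second row multiplied on the left by $L_{+-}L_{--}^{-1}\wtimes1$. Then subtract from the first column the second column multiplied on the right by $1\wtimes L_{--}^{-1}L_{-+}$. These operations do not change the operators $\mathbf K_\pm$ of the product, so
\begin{align*}
\mathbf K_-&=K_-\wtimes K_-+L_{-+}\wtimes L_{+-},\\
\mathbf K_+&=K_+\wtimes K_+-(K_+\wtimes L_{+-})\,\mathbf K_-^{-1}\,(L_{-+}\wtimes K_+).
\end{align*}
In the basis $w_i\wtimes w_j$ the first terms are diagonal and the second terms strictly lower $i$, as required.

\appendix
\section{The exchange isomorphism for the Yangian}

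Lemmas \ref{l:MW} and \ref{l:two} and Proposition \ref{p:iso} remain valid with $[z]=z$. Indeed, the function whose residues give \eqref{e:res} is then rational, and by (H2) it is a constant plus $O(t^{-2})$ at infinity. Letting $x\to\infty$ turns \eqref{e:action} into
\begin{gather*}
L_{++}w_j=(z+\alpha-j)w_j,\qquad L_{+-}w_j=\lambda_jw_{j+1},\\
L_{-+}w_{j+1}=\kappa_jw_j,\qquad L_{--}w_j=(z+\beta+j)w_j.
\end{gather*}
In this limit $W(\ell+u,u)$ is the asymptotic Yangian module $\CW^{\ell,u}$ of \cite[Appendix]{FZ}. To leading order in $x$, the vector $f_i\wtimes g_j$ is $x^{i-j}\,w_i\wtimes w_j$ and the coefficient $\phi_k$ is $\binom dkx^{-2k}$. So $\Phi$ tends to the isomorphism
\[
w_i\otimes w_j\longmapsto\sum_{k=0}^j\binom{\beta_1-\beta_2}{k}\,w_{i+k}\otimes w_{j-k}.
\]
The proof of Lemma \ref{l:MW} is unchanged, and Theorem \ref{t:main} follows for the Yangian.

\end{document}
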